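\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Random walk operators for general densities]{Eigenvalues of random walk operators for general densities on Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the spectrum near $1$ of the ball walk of step $h$ attached to a bounded density on $\R^d$ with the spectrum of a weighted Laplacian. The asymptotics found by Guillarmou and Michel for Gaussian densities and smooth densities of exponential type hold, at leading order, for every log-concave density and for every positive continuous density which is one-dimensional or radial. In each dimension $d\geq2$ they fail for some Schwartz density. We obtain a remainder $O(h^4)$ when the gradient of the log-density grows subexponentially, the optimal remainder $O(h^3)$ for the class of all log-concave densities, and an estimate uniform in the index for a class containing all tempered and Gaussian densities.
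\end{abstract}

\maketitle

\section{Introduction}

Let $\rho=e^{-W}$ be a bounded probability density on $\R^d$. Throughout the paper $\rho$ is either continuous and strictly positive, or log-concave. In the second case $W$ may take the value $+\infty$. We write $\Omega$ for the interior of $\{\rho>0\}$ and take $\rho=0$ outside $\Omega$. Given a step $h\in]0,1]$, set
\[
T_hf(x)=\frac1{m_h(x)}\int_{B_h(x)}f(y)\rho(y)dy,\qquad m_h(x)=\int_{B_h(x)}\rho(y)dy,
\]
where $B_h(x)$ is the ball of center $x$ and radius $h$. This Markov operator is self-adjoint on $L^2(d\nu_h)$, where $\nu_h$ is the probability measure $Z_h^{-1}m_h\rho\,dx$.

Its expected diffusion limit is the operator $L$ on $L^2(\rho^2dx)$ defined by the closed form
\[
Q(f)=\int_\Omega|\nabla f|^2\rho^2dx,\qquad f\in H^1_{\rm loc}(\Omega),\quad f,\nabla f\in L^2(\rho^2dx).
\]
If $\rho$ is smooth and positive and $\Delta=-\sum\partial_{x_j}^2$, then $L=\Delta+2\nabla W\cdot\nabla$, and multiplication by $\rho$ conjugates $L$ to the operator $L_\rho=\Delta-\Delta\rho/\rho$ of \cite{GM}. Put $\Sigma=\inf\sigma_{\rm ess}(L)\in[0,\infty]$. Let $0=\mu_0\leq\mu_1\leq\dots$ be the min-max values of $L$. They are the eigenvalues below $\Sigma$, with multiplicity, followed by $\Sigma$ repeated if there are finitely many. Define in the same way the max-min values $1=\la_0(h)\geq\la_1(h)\geq\dots$ of $T_h$. We ask for which densities
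\begin{equation}\label{C}
\forall k\in\N,\qquad \la_k(h)=1-\gamma\mu_kh^2+o(h^2),\qquad \gamma:=\frac1{2(d+2)},
\end{equation}
and how small the remainder is.

Questions of this type were studied on compact spaces in \cite{DL,LM,DLM}. On $\R^d$, Guillarmou and Michel \cite{GM} proved the expansion, with remainder $O(h^4)$ for fixed $k$, in two situations. The first is $\rho=\beta e^{-\alpha|x|^2}$. In the second, $\rho$ is smooth, all its derivatives are $O(\rho)$, the number $\kappa=\liminf_{|x|\to\infty}(-\Delta\rho/\rho)\leq\Sigma$ is positive, and $\mu_k<\kappa$. The later papers \cite{BHM,No} concern a different regime, in which the density $e^{-W/h}$ depends on the step. For related operators in data analysis, the error corresponds to a remainder $O(h^3)$ for positive Lipschitz densities on a closed manifold \cite{GGHS}, and to $O(h^4)$ for a Gaussian kernel and positive $C^{3/2+\eps}$ densities on a torus \cite{WR}. When $\rho$ is uniform on a convex body, $T_h$ is the speedy walk, which is analysed by conductance in \cite{KLS}.

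We consider three classes of densities.\\

\noindent\textbf{Case 1: one-dimensional or radial density.} $\rho$ is continuous and positive, and either $d=1$ or $\rho$ is radial. Nothing more is assumed at infinity.\\

\noindent\textbf{Case 2: log-concave density.} $W:\R^d\to]-\infty,+\infty]$ is convex. We then set $r=\liminf_{|x|\to\infty}W(x)/|x|\in]0,\infty]$.\\

\noindent\textbf{Case 3: super-exponential density.} $W$ is locally Lipschitz and $\frac x{|x|}\cdot\nabla W\to+\infty$ as $|x|\to\infty$. This condition comes from the study of Metropolis chains \cite{JH}.\\

\begin{thm}\label{th1}
(i) In each of the Cases 1, 2 and 3, \eqref{C} holds.

\noindent(ii) For every $d\geq2$ there is a positive Schwartz density, with $W$ and all its derivatives of polynomial growth, such that $L$ has compact resolvent and $\mu_1>0$, whereas $1\in\sigma_{\rm ess}(T_h)$ for every $h$. In particular \eqref{C} fails for every $k\geq1$.
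\end{thm}

Thus \eqref{C} holds without any hypothesis at infinity if and only if $d=1$. The next result gives the remainder for all eigenvalues below the essential spectrum.

\begin{thm}\label{th2}
(i) Assume that \eqref{C} holds, that $W$ is locally Lipschitz, and that
\begin{equation}\label{subexp}
\forall\eps>0,\ \exists C_\eps,\qquad|\nabla W(x)|\leq C_\eps e^{\eps|x|}\quad\text{a.e.}
\end{equation}
Then $\la_k(h)=1-\gamma\mu_kh^2+O(h^4)$ for every $k$ such that $\mu_k<\Sigma$.

\noindent(ii) If $\rho$ is any log-concave density, then $\Sigma=r^2$, and $\la_k(h)=1-\gamma\mu_kh^2+O(h^3)$ for every $k$ such that $\mu_k<\Sigma$. The exponent is optimal: for the uniform density on $[0,1]$,
\begin{equation}\label{interval}
\la_1(h)=1-\frac{\pi^2}6h^2-\frac{\pi^2}6h^3+o(h^3).
\end{equation}
\end{thm}

For instance, the remainder is $O(h^4)$ for every finite convex $W$ of subexponential growth, since convexity then gives \eqref{subexp}. Under a stronger hypothesis, the estimate is uniform in $k$ and reaches the essential spectrum.

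\begin{thm}\label{th3}
Assume that $W=W_0+W_1$, where $W_0$ is globally Lipschitz and $W_1\in C^2(\R^d)$ satisfies $|\nabla^2W_1|\leq C(1+|\nabla W_1|)$. There are $C,h_0>0$ such that for all $h\in]0,h_0]$ and all $k\in\N$,
\begin{equation}\label{unif}
\big|1-\gamma\mu_kh^2-\la_k(h)\big|\leq C(1+\mu_k)^2h^4 .
\end{equation}
If $\Sigma<\infty$, then $\sup\sigma_{\rm ess}(T_h)=1-\gamma\Sigma h^2+O(h^4)$. If $\rho=\beta e^{-\alpha|x|^2}$, there is $\delta_0>0$ such that, uniformly for $h^2\leq\la\leq\delta_0$, the number of eigenvalues of $T_h$ in $[1-\la,1]$ is
\begin{equation}\label{weyl}
N(\la,h)=\frac1{d!}\Big(\frac{\la}{4\alpha\gamma h^2}\Big)^d\Big(1+O\Big(\la+\frac{h^2}\la\Big)\Big).
\end{equation}
\end{thm}

The condition on $W_1$ is the one used by Villani in \cite{Vi}. Theorem \ref{th3} contains the eigenvalue expansions of \cite[Theorems 1.1 and 1.2]{GM}, and \eqref{weyl} turns the Weyl upper bound proved there into an asymptotic formula. With $W_1=0$ it covers every tempered density, that is $|\nabla\rho|\leq C\rho$, for which \cite{GM} only locates the essential spectrum. It also covers $W=|x|^p+{\rm const}$ for all $p\geq1$. Our constants depend on $\rho$ and $d$. We claim no uniformity in $k$ in Theorem \ref{th2}, and we do not know the weakest condition that can replace \eqref{subexp}.

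The proofs use quadratic forms instead of symbolic calculus. The main difficulty is that, for each fixed $h$, the density may vary arbitrarily fast on the scale $h$ far from the origin, so that $T_h$ need not resemble a diffusion there. Section 2 deals with this by Hardy inequalities for the walk with the sharp constant, and also contains the counterexample. Section 3 compares the forms of $T_h$ and $L$ and gives estimates on eigenfunctions. The theorems are proved in Section 4, and Section 5 draws the consequence for convergence to stationarity.

\section{Essential spectrum and estimates at infinity}

All functions are real valued. We write $\|\cdot\|$ for the norm of $L^2(\rho^2dx)$, $M(f)=\|f\|^2$, $q=Q+M$ and $B_R=B_R(0)$. A quadratic form and its polarisation are denoted by the same letter. The symbol $\E$ is the average over $z\in B_1$. With $p(z)=(1-|z|^2)/2$, one has $\E z_iz_j=2\gamma\delta_{ij}$ and $\E p=2\gamma$. Under $\E$ we always put $y=x+hz$ and $\delta f=f(y)-f(x)$, and we set $Kf(x)=\E f(y)$. The measure $\varpi$ given by
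\[
\int F\,d\varpi=\E\int F(x,y)\rho(x)\rho(y)dx
\]
is symmetric in $(x,y)$. Define
\[
M_h(f)=\int f(x)^2d\varpi=\int f^2\rho\,K\rho\,dx,\qquad Q_h(f)=\frac1{2\gamma h^2}\int(\delta f)^2d\varpi,
\]
and $q_h=Q_h+M_h$. We equip $L^2(d\nu_h)$ with the proportional scalar product $M_h$. Then $Q_h$ is the form of $L_h=(1-T_h)/(\gamma h^2)$, whose min-max values are $\sigma_k(h)=(1-\la_k(h))/(\gamma h^2)$. Property \eqref{C} reads $\sigma_k(h)\to\mu_k$.

Since $K$ is a contraction of $L^2(dx)$,
\begin{equation}\label{mass}
M_h(f)-\gamma h^2Q_h(f)=\int f(x)f(y)d\varpi\leq\|f\|^2 .
\end{equation}
The identity $(\delta(\phi f))^2=\delta f\,\delta(\phi^2f)+f(x)f(y)(\delta\phi)^2$ gives, for bounded $\phi$,
\begin{equation}\label{ims}
Q_h(\phi f)\leq Q_h(f,\phi^2f)+\frac1{2\gamma h^2}\int f(x)^2(\delta\phi)^2d\varpi .
\end{equation}
Similarly $Q(\phi f)=Q(f,\phi^2f)+\|f\nabla\phi\|^2$ if $\phi$ is bounded and Lipschitz. If $\Gamma$ runs over a tiling of $\R^d$ by cubes of diameter $h/2$, each cube is within distance $h$ of a bounded number of others, so
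\begin{equation}\label{cubes}
\int|f(x)f(y)|d\varpi\leq C_dh^{-d}\sum_\Gamma\Big(\int_\Gamma|f|\rho\Big)^2 .
\end{equation}

We recall the easy half of Persson's theorem \cite{Pe}: for $s<\Sigma$ there is $R\geq1$ such that
\begin{equation}\label{persson}
Q(f)\geq s\|f\|^2\quad\text{if $f=0$ on $B_R$.}
\end{equation}
Otherwise there would be normalised $f_n\rightharpoonup0$ with $Q(f_n)\leq s$. This is impossible, because the spectral projector of $L$ on $[0,s']$ has finite rank for $s<s'<\Sigma$. The analogue for the walk is the property
\begin{equation}\tag{H$_s$}\label{H}
\exists R,h_0>0,\ \forall h\leq h_0,\qquad Q_h(f)\geq sM_h(f)\quad\text{if $f=0$ on $B_R$.}
\end{equation}

\subsection{One-dimensional and radial densities}

\begin{prop}\label{prop1d}
In Case 1, \eqref{H} holds for every $s<\Sigma$.
\end{prop}

\begin{proof}
Let $0<s<\Sigma$ and let $R$ be as in \eqref{persson}. Denote by $\eta_h$ the density of $hz_1$. It is even, non-increasing on $\R_+$, and bounded by $C/h$.

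We first reduce the problem to a half-line with a weight $\varrho$. If $d=1$, the two half-lines do not interact and we take $\varrho(t)=\rho(\pm t)$. If $d\geq2$, replace $f$ by its quadratic mean on spheres. This preserves $M_h(f)$, and by Cauchy--Schwarz at fixed $(|x|,|y|)$ it does not decrease $\int f(x)f(y)d\varpi$. So we may take $f$ radial. Now $|t\omega-t'\omega'|^2=(t-t')^2+tt'|\omega-\omega'|^2$ for unit vectors $\omega,\omega'$, and a spherical cap of radius $\eps$ has measure $c_d\eps^{d-1}(1+O(\eps^2))$. Hence, on $\{t,t'\geq1\}$, the image of $\varpi$ by $(|x|,|y|)$ is
\[
|S^{d-1}|(1+O(h^2))\,\varrho(t)\varrho(t')\eta_h(t'-t)dtdt',\qquad\varrho(t)=t^{\frac{d-1}2}\rho(t\omega).
\]
In the rest of the proof all variables are real, and the forms are those defined by $\varrho$ and by $d\varpi=\varrho(x)\varrho(y)\eta_h(y-x)dxdy$. Inequality \eqref{persson} holds for bounded Lipschitz functions vanishing on $]-\infty,R]$. By density it suffices to prove, for $f$ bounded with compact support in $[R+2h,\infty[$, that
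\begin{equation}\label{goal1d}
M_h(f)^{1/2}\leq(s^{-1/2}+Ch^{1/2})Q_h(f)^{1/2}.
\end{equation}

Put $\theta(x,y)=\varrho(y)^2/(\varrho(x)^2+\varrho(y)^2)$. The function $\bar f(x,y)=(1-\theta)f(x)+\theta f(y)$ is symmetric. Define
\[
F(t)=\frac1{\gamma h^2}\iint_{x<t<y}(y-x)\eta_h(y-x)\bar f(x,y)\,dxdy .
\]
This is the average of $\bar f$ for a probability measure. The function $F$ is Lipschitz, has compact support in $[R+h,\infty[$, and
\[
F'(x)=\frac1{\gamma h^2}\int(y-x)\eta_h(y-x)\theta(x,y)(f(y)-f(x))dy .
\]
By Cauchy--Schwarz, $F'(x)^2\leq\frac2{\gamma h^2}\int\eta_h(y-x)\theta^2(\delta f)^2dy$. The symmetric part of $\varrho(x)^2\theta(x,y)^2$ is
\[
\frac12\,\frac{\varrho(x)^2\varrho(y)^2}{\varrho(x)^2+\varrho(y)^2}\leq\frac14\varrho(x)\varrho(y).
\]
Therefore, whatever the oscillations of $\varrho$,
\begin{equation}\label{energy1d}
Q(F)\leq Q_h(f).
\end{equation}

Next we compare $F$ with $f$. Since $\theta\leq(\varrho(y)/\varrho(x))^{1/2}$,
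\[
|\bar f(x,y)-f(t)|\leq\varrho(x)^{-1/2}\big(\varrho(x)^{1/2}|f(x)-f(t)|+\varrho(y)^{1/2}|f(y)-f(t)|\big).
\]
By monotonicity of $\eta_h$, both marginals of the measure defining $F(t)$ have density at most $C\eta_h(\cdot-t)$. Thus
\[
|F(t)-f(t)|^2\leq\frac Ch\Big(\int_{t-h}^t\varrho^{-1}\Big)\int\eta_h(y-t)\varrho(y)(f(y)-f(t))^2dy .
\]
As in Muckenhoupt's criterion \cite{Mu}, apply \eqref{persson} to the primitive of $\varrho^{-2}1_{[t-h,t]}$, where $t\geq R+h$. This gives $\int_{t-h}^t\varrho^{-2}\int_t^{\infty}\varrho^2\leq1/s$, hence $\int_{t-h}^t\varrho^{-1}\int_t^{t+h}\varrho\leq hs^{-1/2}$. So, in the one-sided norm $\|g\|_+^2=2\int_{x<y}g(x)^2d\varpi$,
\begin{equation}\label{err1d}
\|F-f\|_+^2\leq ChQ_h(f).
\end{equation}
The function $F^*(t)=\int_{-\infty}^t|F'|$ is non-decreasing and dominates $|F|$. By \eqref{mass}, \eqref{persson} and \eqref{energy1d},
\[
\|F\|_+^2\leq\int F^*(x)F^*(y)d\varpi\leq\|F^*\|^2\leq s^{-1}Q(F)\leq s^{-1}Q_h(f).
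\]
Finally $M_h(f)=\int_{x<y}(f(x)^2+f(y)^2)d\varpi$, so $M_h(f)^{1/2}\leq\|f\|_++hQ_h(f)^{1/2}$. Together with \eqref{err1d} this proves \eqref{goal1d}.
\end{proof}

\subsection{Log-concave and super-exponential densities}

In Case 2 we choose the origin so that $\overline{B_{r_0}}\subset\Omega$ for some $r_0>0$. Since $W$ is bounded below, and bounded above on this ball, convexity gives
\begin{equation}\label{cone}
\rho(y)\geq e^{-Ct}\rho(x)\quad\text{if }0\leq t\leq1\text{ and }|y-(1-t)x|\leq r_0t .
\end{equation}
Integrating $\nabla f$ along rays, we deduce that
\begin{equation}\label{dil}
\|f-f((1-t)\,\cdot)\|\leq Ct\,\big\||x|\nabla f\big\|,\qquad 0\leq t\leq1/2 .
\end{equation}
Consider the property
\begin{equation}\label{drift}
\exists R_0,\ \forall\omega\in S^{d-1},\qquad t\mapsto e^{at}\rho(t\omega)\text{ is non-increasing on }[R_0,\infty[ .
\end{equation}
It holds for all $a>0$ in Case 3. It holds for $0<a<r$ in Case 2, because $\partial_tW(t\omega)\geq(W(t\omega)-W(0))/t$. From now on $\xi=(x+y)/2$.

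\begin{lem}\label{lemdrift}
Assume \eqref{drift}. If $R\geq R_0+2$, $f=0$ on $B_R$ and $M_h(f)=1$, then
\[
a\cA\leq(2\gamma Q_h(f)\cB)^{1/2}+\frac{C_a}R,\qquad
\cA=\int f(x)^2p(z)d\varpi,\quad\cB=\int f(x)^2\frac{(z\cdot\xi)^2}{|\xi|^2}d\varpi .
\]
\end{lem}

\begin{proof}
Fix $|x|\geq R$ and let $\psi(y)=\frac12(h^2-|y-x|^2)_+$. Integrating by parts along rays, \eqref{drift} gives $\int\rho\,{\rm div}(y\psi)dy\geq a\int|y|\rho\psi\,dy$. On $B_h(x)$ we have $\psi=h^2p(z)$ and ${\rm div}(y\psi)=-hx\cdot z+O(h^2)$. Moreover $|y|\leq|x|+(hx\cdot z+h^2/2)/|x|$. Hence
\[
h^{-2}\E[\rho(y)(|x|-|y|)]\geq a\E[\rho(y)p(z)]-C_aK\rho(x)/R .
\]
Multiply by $f(x)^2\rho(x)$, integrate and symmetrise:
\[
a\cA-\frac{C_a}R\leq\int\frac{\delta f}h\;\frac{f(x)+f(y)}2\;\frac{|y|-|x|}h\,d\varpi .
\]
Since $||y|-|x||=2h|z\cdot\xi|/(|x|+|y|)\leq h|z\cdot\xi|/|\xi|$, Cauchy--Schwarz concludes.
\end{proof}

To reach the sharp constant in Case 2, we move $f$ to the midpoint $\xi$.

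\begin{lem}\label{lemmid}
Let $\rho$ be log-concave and $F=T_{h/2}f$. Then
\[
\int(f(x)-F(\xi))^2d\varpi\leq C_dh^2Q_h(f).
\]
\end{lem}

\begin{proof}
By symmetry and the triangle inequality, it is enough to integrate over $\{0<\rho(y)\leq\rho(x)\}$. Since $B_{h/2}(\xi)\subset B_h(x)$,
\[
(f(x)-F(\xi))^2\leq\frac1{m_{h/2}(\xi)}\int_{B_h(x)}(f(x)-f(x'))^2\rho(x')dx' .
\]
For $y'\in B_h(x)$, the point $(x+y+y')/3$ belongs to $B_{h/2}(\xi)$. By log-concavity, $m_{h/2}(\xi)\geq3^{-d}\rho(y)^{2/3}\int_{B_h(x)}\rho^{1/3}$. So the integral of $\rho(y)/m_{h/2}(\xi)$ over $\{y\in B_h(x),\ 0<\rho(y)\leq\rho(x)\}$ is at most $3^d$, and the result follows.
\end{proof}

\begin{prop}\label{proplc}
In Case 3, \eqref{H} holds for every $s$. In Case 2, it holds for every $s<r^2$, and $\Sigma=r^2$.
\end{prop}

\begin{proof}
Let $s>0$. Suppose that $f=0$ on $B_R$, $M_h(f)=1$ and $Q_h(f)\leq s$. We show that this is impossible for $R$ large and $h$ small.

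In Case 3, the right-hand side of \eqref{cubes} is at most $C_d\int_{|z|\leq1/2}|f(x)f(y)|d\varpi\leq C_d'\cA$. By \eqref{mass}, $\cA\geq c_d>0$ for small $h$. As $\cB\leq1$, Lemma \ref{lemdrift} gives a contradiction if $a$, and then $R$, are large.

In Case 2, choose $a<r$ with $a^2>s$. In the variables $(\xi,z)$, the density of $\varpi$ is $w_\xi(z)=\rho(\xi+hz/2)\rho(\xi-hz/2)$, which is even and log-concave in $z$. For a unit vector $e$, the function
\[
t\mapsto\int_{\R^d}w_\xi(z)(1-|z-te|^2)_+^2dz
\]
is even and $C^2$. It is log-concave, since convolution preserves log-concavity \cite{Pr}. Its second derivative at $0$ is therefore non-positive, which means
\[
\E[w_\xi(z)(z\cdot e)^2]\leq\E[w_\xi p].
\]
Summing over an orthonormal basis and using $|z|^2=1-2p$, we also get $\E[w_\xi p]\geq2\gamma\E w_\xi$. Take $e=\xi/|\xi|$ and integrate both inequalities against $F(\xi)^2d\xi$. By Lemma \ref{lemmid} we obtain $\cB\leq\cA+Ch$ and $\cA\geq2\gamma-Ch$. Lemma \ref{lemdrift} now gives $Q_h(f)^{1/2}\geq a-C(h+1/R)$, a contradiction.

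It remains to compute $\Sigma$. Let $0<a<r$. For $R$ large, $e^{2at}\rho(t\omega)^2t^{d-1}$ is non-increasing on $[R,\infty[$. Also $\int_R^Tg'^2e^{-2at}dt\geq a^2\int_R^Tg^2e^{-2at}dt$ whenever $g(R)=0$, as one sees by expanding $\int_R^T(g'-ag)^2e^{-2at}dt$. Superposing these inequalities in $T$ and $\omega$, we get $Q(f)\geq a^2\|f\|^2$ if $f=0$ on $B_R$. On the other hand, $q$-bounded families supported in $B_{2R}$ are relatively compact in $L^2(\rho^2dx)$. This follows from \eqref{dil} and Rellich's theorem, since $(1-t)\Omega\cap B_{2R}\Subset\Omega$. Cutting a Weyl sequence at scale $R$ then gives $\Sigma\geq a^2-C/R^2$. Thus $\Sigma\geq r^2$.

The converse is a volume bound in the manner of Brooks \cite{Br}. Let $0<\beta<\Sigma^{1/2}$. Lemma \ref{lemdecay}(i) below, which uses only \eqref{persson}, applies to the eigenfunction $1$ and gives $e^{\beta|x|}\rho\in L^2(dx)$. Taking $t=1/|x|$ in \eqref{cone}, we find $e^{2\beta|x|}\rho(x)^2\leq C|x|^d$ for $|x|\geq1$. Hence $\beta\leq r$.
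\end{proof}

\subsection{A walk without spectral gap}

We prove Theorem \ref{th1}(ii). Write $x=(t,x')\in\R\times\R^n$ with $n=d-1$. The density will be concentrated in a thin tube, whose width affects the first marginal of $\rho$ but not that of $\rho^2$. Set
\[
\ell(t)=\log(e+t^2),\quad\varphi=\<t\>\ell^{1/2},\quad\psi=\ell+\tfrac2n\varphi,\quad J_j=[4^j,4^j+\ell(4^j)^{1/4}].
\]
Let $0\leq\chi_j\leq1$ be smooth, equal to $1$ on $J_j$, supported within distance $1$ of $J_j$, with derivatives bounded uniformly in $j$. On the support of $\chi_j$ one has $\psi(4^j)-\psi=O(\ell^{3/4})$. So, for $j_0$ large, the function
\[
\theta=\ell+\sum_{j\geq j_0}\chi_j\,(\psi(4^j)-\psi)
\]
satisfies $\ell/2\leq\theta\leq2\ell$ and $|\theta'|\leq C\ell$. Define
\[
W(t,x')=\varphi(t)-\tfrac n2\theta(t)+e^{4\theta(t)}|x'|^4+{\rm const}.
\]
All derivatives of $W$ have polynomial growth and $W/|x|\to\infty$, so $\rho$ is a Schwartz function.

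The marginal $\int\rho(t,x')dx'$ is proportional to $e^{-\varphi-n\theta/2}$, hence equal to a constant $c_j$ on $J_j$. Fix $h$. For $j$ large and $t\in J_j$, at least half of this integral comes from $|x'|<h/4$. Let $f_j(t)$ be a fixed bump function rescaled to the middle half of $J_j$. Then $M_h(f_j)\geq C_h^{-1}c_j^2|J_j|$ and $Q_h(f_j)\leq C_hc_j^2/|J_j|$. Since the supports are disjoint and $|J_j|\to\infty$, we get $1\in\sigma_{\rm ess}(T_h)$.

To study $L$, put $v=e^{\theta(t)}x'$ and $g(t,v)=f(t,x')$ for $f\in C_0^\infty$. The measure $\rho^2dx$ becomes $dm=ce^{-2\varphi(t)-2|v|^4}dtdv$. As $\theta\geq0$ and $\theta'e^{-\theta}$ is bounded, $|\nabla g|\leq C\<v\>|\nabla f|$. Let $X=(\varphi'(t),v)$. Expanding $\int\<v\>^{-2}|\nabla g-Xg|^2dm\geq0$ and integrating by parts, we obtain
\[
CQ(f)\geq\int\frac{\varphi'^2-\varphi''+8|v|^4-|v|^2-n}{\<v\>^2}\,g^2dm .
\]
The weight tends to $+\infty$ with $|(t,v)|\geq|x|$. By Rellich's theorem, $L$ has compact resolvent. Its kernel consists of the constants, so $\mu_1>0$.\qed

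\section{Spectral analysis of $T_h$}

\subsection{Preliminary estimates}

We use the smoothing operator of Burago, Ivanov and Kurylev \cite{BIK}, $S_hg(x)=\frac1{2\gamma}\E[p(z)g(y)]$. Differentiating its kernel and using Cauchy--Schwarz, one finds
\begin{equation}\label{smooth}
\nabla S_hg=\frac{\E[z\,\delta g]}{2\gamma h},\qquad|\nabla S_hg|^2\leq\frac{\E(\delta g)^2}{2\gamma h^2},\qquad|S_hg-g|^2\leq C\E(\delta g)^2 .
\end{equation}
Let $e_h(g)(x)=\frac{\rho(x)}{2\gamma h^2}\E[\rho(y)(\delta g)^2]$, so that $Q_h(g)=\int e_h(g)dx$. For log-concave densities, a small contraction makes up for the lack of regularity.

\begin{lem}\label{lemlc}
In Case 2, let $Dx=(1-h/r_0)x$ and $I_hg=(S_hg)\circ D$. For $h$ small, $f$ in the domain of $Q$ and $g\in L^2(d\nu_h)$,
\begin{align}
Q_h(f\circ D)&\leq(1+Ch)Q(f),& M_h(f\circ D)^{\frac12}&\geq(1-Ch)\|f\|-Ch\big\||x|\nabla f\big\|,\label{lc1}\\
Q(I_hg)&\leq(1+Ch)Q_h(g),& M_h(g)^{\frac12}&\leq\|I_hg\|+Ch\Big(\int\<x\>^{d+2}e_h(g)\Big)^{\frac12}.\label{lc2}
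\end{align}
\end{lem}

\begin{proof}
By \eqref{cone}, $\rho\geq e^{-Ch}\rho(x)$ on $B_h(Dx)$. In particular $M_h(f\circ D)\leq C\|f\|^2$ and $\|g\circ D\|^2\leq CM_h(g)$. For $x_t=x+thz$ with $t\in[0,1]$, we have $\rho(x)\rho(y)\leq e^{Ch}\rho(Dx_t)^2$. Also $(\delta(f\circ D))^2\leq h^2\int_0^1(z\cdot\nabla f(Dx_t))^2dt$. This gives the first half of \eqref{lc1}. Since $(\rho K\rho)(Dx)\geq e^{-Ch}\rho(x)^2$, we have $M_h(f\circ D)\geq(1-Ch)\|f\circ D^2\|^2$, and \eqref{dil} gives the second half.

In the same way, \eqref{smooth} gives the first half of \eqref{lc2} and $\|I_hg-g\circ D\|^2\leq Ch^2Q_h(g)$. In view of \eqref{mass}, it remains to prove
\begin{equation}\label{chain}
\|g-g\circ D\|^2\leq Ch^2\int\<x\>^{d+2}e_h(g)dx .
\end{equation}
Let $R\geq1$ and $n=\lceil C_1R\rceil$, and define $\tau$ by $(1-\tau)^n=1-h/r_0$. For $C_1$ large, $(2R+r_0)\tau<h$ and $\tau\geq ch/R$. Let $x\in\Omega$ with $|x|\leq R$, and put $x_j=(1-\tau)^jx$. For $j<n$, the ball $B_{r_0\tau}(x_{j+2})$ lies in $B_h(x_j)\cap B_h(x_{j+1})$. By \eqref{cone}, $\rho\geq c\rho(x)$ on this ball and at $x_j,x_{j+1}$. Compare $g(x_j)$ and $g(x_{j+1})$ with $g(y)$, and average over $y$ in the ball:
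\[
\rho(x)^2(g(x_j)-g(x_{j+1}))^2\leq CR^dh^2\big(e_h(g)(x_j)+e_h(g)(x_{j+1})\big).
\]
Hence $\rho(x)^2(g(x)-g(Dx))^2\leq CnR^dh^2\sum_{j\leq n}e_h(g)(x_j)$. Integrating over $B_1$ with $R=1$, and over the dyadic shells $R/2\leq|x|\leq R$, gives \eqref{chain}.
\end{proof}

We turn to second order estimates. Assume that $W$ is locally Lipschitz and that $b\geq1$ is a smooth weight with
\begin{equation}\label{weight}
|\nabla W|\leq b,\qquad|\nabla b|+|\nabla^2b|\leq Cb .
\end{equation}
On a ball of center $x$ and radius $O(1/b(x))$, both $b$ and $\rho$ vary by bounded factors. We use this without further mention. Put $b_h=\min(b,1/h)$ and
\[
\cN(f)=\|\nabla^2f\|+\|b\nabla f\|+\|b^2f\| .
\]

\begin{lem}\label{lemcons}
If $g\in L^2(d\nu_h)\cap L^2(\rho^2dx)$, then
\begin{equation}\label{c0}
|M_h(g)-M(g)|\leq Ch^2\big(Q_h(g)+\|b_hg\|^2\big).
\end{equation}
If $f$ is supported in $\{hb\leq2\}$, $\cN(f)<\infty$ and $g\in L^2(d\nu_h)$, then
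\begin{gather}
|Q_h(f,g)-M(Lf,g)|+|M_h(f,g)-M(f,g)|\leq Ch\,\cN(f)\,q_h(g)^{1/2},\label{c1}\\
|Q_h(f)-Q(f)|+|M_h(f)-M(f)|\leq Ch^2\cN(f)^2 .\label{c2}
\end{gather}
\end{lem}

\begin{proof}
The equality in \eqref{mass} can be written
\[
M_h(g)-M(g)=\gamma h^2Q_h(g)-\tfrac12\E\int(\delta(\rho g))^2dx .
\]
If $hb(x)\leq1$, then $(\delta(\rho g))^2\leq C\rho(x)\rho(y)(\delta g)^2+Ch^2(b_h\rho g)^2(x)$. Otherwise $(\delta(\rho g))^2\leq Ch^2((b_h\rho g)^2(x)+(b_h\rho g)^2(y))$. This proves \eqref{c0}.

For \eqref{c1} we may take $g$ with compact support. By \eqref{smooth} and an integration by parts,
\[
Q_h(f,g)-M(Lf,S_hg)=\frac1{2\gamma h}\E\int\rho(x)\Big[\rho(y)\frac{\delta f}h-\rho(x)z\cdot\nabla f(x)\Big]\delta g\,dx .
\]
The bracket is bounded by $Ch\rho(x)\big(b|\nabla f|(x)+\int_0^1|\nabla^2f(x+thz)|dt\big)$, so this expression is $O(h\cN(f)Q_h(g)^{1/2})$. The same bound holds for $M(Lf,S_hg-g)$, by \eqref{smooth} and $\|Lf\|\leq C\cN(f)$. Since $|K\rho-\rho|\leq Chb\rho$ on the support of $f$, \eqref{c1} follows.

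For \eqref{c2}, fix $z$ and let $v=z\cdot\nabla f$. The quotient $\delta f/h$ is the mean of $t\mapsto v(x+thz)$ on $[0,1]$, and the variance of this function is at most $h^2\int_0^1|\nabla v(x+thz)|^2dt$. Therefore
\begin{equation}\label{var}
\int\rho(x)\rho(y)\frac{(\delta f)^2}{h^2}dx=\int_0^1\!\!\int\rho(x+a)\rho(x+a')v(x)^2dxdt+O(h^2\cN(f)^2),
\end{equation}
with $a=-thz$ and $a'=(1-t)hz$. Write $\delta_a\rho=\rho(\cdot+a)-\rho$. On the support of $f$,
\[
\rho(\cdot+a)\rho(\cdot+a')=\rho^2+\rho\,\delta_a\rho+\rho\,\delta_{a'}\rho+O(h^2b^2\rho^2).
\]
To avoid differentiating $\rho$ twice, we move the translation onto $\Theta=\rho v^2$:
\[
\int\delta_a\rho\,\Theta=\int_0^1\!\!\int a\cdot\nabla\rho(x)\,\Theta(x-sa)dxds=\int(a\cdot\nabla\rho)\Theta+O\Big(h^2\int b\rho|\nabla\Theta|\Big).
\]
Here $\int b\rho|\nabla\Theta|\leq C\cN(f)^2$. The first order terms cancel in \eqref{var}, because $\int_0^1(a+a')dt=0$. So \eqref{var} equals $\|v\|^2+O(h^2\cN(f)^2)$. Averaging in $z$ gives the estimate on $Q_h(f)$, and \eqref{c0} then gives the one on $M_h(f)$.
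\end{proof}

Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty[$. We shall apply the lemma to $f_h=\chi(hb)f$. The first two derivatives of $\chi(hb)$ are bounded uniformly in $h$, and $f-f_h$ is supported in $\{hb\geq1\}$. Hence
\begin{equation}\label{cut}
\cN(f_h)\leq C\cN(f),\qquad q(f-f_h)^{1/2}+\|[L,\chi(hb)]f\|\leq Ch\,\cN(f).
\end{equation}

\subsection{Regularity and decay of eigenfunctions}

The next lemma is Agmon's argument \cite{Ag}.

\begin{lem}\label{lemdecay}
(i) If $Lf=\mu f$ and $0<\beta^2<\Sigma-\mu$, then $\|e^{\beta|x|}f\|+\|e^{\beta|x|}\nabla f\|<\infty$.

\noindent(ii) Assume \eqref{H} and let $s'<s$. There are $\beta,C>0$ such that, for $h$ small, every eigenfunction $g$ of $L_h$ with eigenvalue at most $s'$ satisfies $\int e^{2\beta|x|}e_h(g)dx\leq CM_h(g)$.
\end{lem}

\begin{proof}
For $\beta>0$ let $\phi=(e^{\beta\min(|x|,n)}-e^{\beta R})_+$. For (i), use \eqref{persson} with $\mu+\beta^2<s<\Sigma$. Since $Q(\phi f)=\mu\|\phi f\|^2+\|f\nabla\phi\|^2$,
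\[
(s-\mu)^{1/2}\|\phi f\|\leq\|f\nabla\phi\|\leq\beta\|\phi f\|+\beta e^{\beta R}\|f\| .
\]
So $q(\phi f)$ is bounded uniformly in $n$, which proves (i).

For (ii), we have $|\delta\phi|\leq C\beta h(\phi(x)+e^{\beta R})$ if $\beta\leq1$. Then \eqref{H} and \eqref{ims} give
\[
sM_h(\phi g)\leq Q_h(\phi g)\leq(s'+C\beta^2)M_h(\phi g)+CM_h(g).
\]
For $\beta$ small we get $q_h(\phi g)\leq CM_h(g)$. We conclude by writing $\phi(y)\delta g=\delta(\phi g)-g(x)\delta\phi$ and letting $n\to\infty$.
\end{proof}

Assume \eqref{weight} and let $f\in D(L)$, so that $\Delta f=Lf-2\nabla W\cdot\nabla f$. Apply the rescaled interior $H^2$ estimate for $\Delta$ on $B_{1/b(x)}(x)$, and integrate its square against $\rho(x)^2b(x)^ddx$. This gives
\begin{equation}\label{ell}
\cN(f)\leq C\big(\|Lf\|+\|b\nabla f\|+\|b^2f\|\big).
\end{equation}

Under the hypothesis of Theorem \ref{th3}, the function $\log(1+|\nabla W_1|)$ is Lipschitz. By mollification there is a weight $b$, comparable to $1+|\nabla W_1|$, which satisfies \eqref{weight}.

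\begin{lem}\label{lemvil}
With this weight, $\cN(f)\leq C\|(1+L)f\|$ for $f\in D(L)$. Moreover $\|b_hg\|^2\leq Cq_h(g)$ for $h$ small and $g\in L^2(d\nu_h)$.
\end{lem}

\begin{proof}
For $f\in C_0^\infty$ and $u=\rho f$,
\[
Cq(f)\geq\int|\nabla u+u\nabla W_1|^2dx\geq\int(|\nabla W_1|^2+\Delta W_1)u^2dx .
\]
So $\|bf\|^2\leq Cq(f)$, and this extends to the form domain. Let $f\in D(L)$, $F=(1+L)f$ and $\phi=\min(b,n)$. Then
\[
\|b\phi f\|^2\leq Cq(\phi f)=C\big(M(F,\phi^2f)+\|f\nabla\phi\|^2\big)\leq C\big(\|F\|\|b\phi f\|+\|F\|^2\big).
\]
Letting $n\to\infty$ gives $\|b^2f\|+\|b\nabla f\|\leq C\|F\|$, and \eqref{ell} proves the first claim.

Let $\rho_1=e^{-W_1}$ and $a=h|\nabla W_1(x)|$. By Taylor's formula, for $h$ small,
\[
\log\frac{K\rho_1}{\rho_1}(x)\geq\log\E e^{az_1}-Ch(h+a)\geq c\min(a,a^2)-Ch^2 .
\]
Thus $K\rho\geq c\rho$ and $1-\rho_1/K\rho_1\geq ch^2b_h^2-Ch^2$. Take $g$ with compact support and put $g_1=e^{-W_0}g$. Denote by $Q_h^1,M_h^1$ the forms built on $\rho_1$. Inequality \eqref{mass} for $\rho_1$ reads
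\[
\int g_1^2\,\rho_1K\rho_1\Big(1-\frac{\rho_1}{K\rho_1}\Big)dx\leq\gamma h^2Q_h^1(g_1).
\]
Hence $M_h^1(b_hg_1)\leq C(Q_h^1+M_h^1)(g_1)$. Since $W_0$ is Lipschitz, the right-hand side is at most $Cq_h(g)$, and the left-hand side is at least $cM_h(b_hg)\geq c'\|b_hg\|^2$. We conclude by density.
\end{proof}

\section{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

\subsection{Spectrum localisation}

We prove Theorem \ref{th1}(i). If $\rho$ is continuous and positive, $C_0^\infty$ is a core for $Q$, on which $Q_h\to Q$ and $M_h\to M$. In Case 2, the functions with bounded support form a core, and \eqref{lc1} applies to them. In both situations the min-max principle gives $\limsup\sigma_k(h)\leq\mu_k$.

For the lower bound, let $0<s<\mu_k$. Since $\mu_k\leq\Sigma$, Propositions \ref{prop1d} and \ref{proplc} give \eqref{H}, with $R$ as large as we wish. Uniformly for $g$ supported in $B_{2R}$, we have as $h\to0$
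\begin{equation}\label{local}
Q(I_hg)\leq(1+o(1))Q_h(g),\qquad M_h(g)^{1/2}\leq\|I_hg\|+o(1)Q_h(g)^{1/2}.
\end{equation}
In Case 2 this is \eqref{lc2}. In the other cases we take $I_h=S_h$ and use \eqref{smooth}, \eqref{mass} and the uniform continuity of $W$ on $B_{2R+2}$.

Choose $\chi_1^2+\chi_2^2=1$, with $\chi_1$ supported in $B_{2R}$, $\chi_2=0$ on $B_R$ and $|\nabla\chi_i|\leq C/R$. The spectral subspace of $L$ for $[0,\mu_k[$ has dimension at most $k$. So every subspace of $L^2(d\nu_h)$ of dimension $k+1$ contains some $f\neq0$ such that $I_h(\chi_1f)$ is orthogonal to this spectral subspace. Then \eqref{local} gives $Q_h(\chi_1f)\geq sM_h(\chi_1f)$ for $h$ small, and \eqref{H} gives the same for $\chi_2f$. Summing and using \eqref{ims}, we obtain $\sigma_k(h)\geq s-C/R^2$. We let $h\to0$, then $R\to\infty$, then $s\to\mu_k$.\qed

\subsection{The remainder}

We begin with Theorem \ref{th2}(i). Let $\mu=\mu_i=\dots=\mu_j<\Sigma$ be an eigenvalue of multiplicity $j-i+1$, with eigenspace $E$. Take $\beta>0$ as in Lemma \ref{lemdecay}(i). By \eqref{subexp}, the weight $b=Ce^{\beta\<x\>/2}$ satisfies \eqref{weight}. By \eqref{ell}, $\cN$ is finite on $E$. Let $f\in E$ with $\|f\|=1$, and put $G_h=Q_h-\mu M_h$. We have $(L-\mu)f_h=[L,\chi(hb)]f$, which is supported in $\{hb\leq2\}$, and $(Q-\mu M)(f_h)=(Q-\mu M)(f-f_h)$. So Lemma \ref{lemcons} and \eqref{cut} give
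\begin{equation}\label{quasi}
|G_h(f_h,g)|\leq Chq_h(g)^{1/2},\qquad G_h(f_h)=O(h^2),\qquad M_h(f_h)=1+o(1).
\end{equation}
By \eqref{C}, there is $c>0$ such that, for $h$ small, the spectrum of $L_h$ in $[\mu-c,\mu+c]$ consists exactly of the eigenvalues $\sigma_i(h),\dots,\sigma_j(h)$. Let $\Pi$ be the corresponding projector and $w=(1-\Pi)f_h$. On the rest of the spectrum, $|\sigma-\mu|\geq c'(1+\sigma)$. Taking $g={\rm sign}(L_h-\mu)w$ in \eqref{quasi}, we get $q_h(w)=O(h^2)$. Hence
\[
G_h(\Pi f_h)=G_h(f_h)-G_h(w)=O(h^2),\qquad M_h(\Pi f_h)=1+o(1).
\]
The map $f\mapsto\Pi f_h$ is thus injective on $E$, and onto the range of $\Pi$ by dimension. It follows that $\sigma_k(h)=\mu+O(h^2)$ for $i\leq k\leq j$.

We pass to (ii). The equality $\Sigma=r^2$ is in Proposition \ref{proplc}. Let $\mu_k<\Sigma$. By Lemma \ref{lemdecay}(i), we can use \eqref{lc1} on the span of the first $k+1$ eigenfunctions of $L$, and we get $\sigma_k(h)\leq\mu_k+Ch$. By \eqref{C}, for $h$ small $\sigma_0(h),\dots,\sigma_k(h)$ are eigenvalues, bounded by a fixed $s'<\Sigma$. Let $g$ be in the span of the corresponding eigenfunctions, with $M_h(g)=1$. Lemma \ref{lemdecay}(ii) and \eqref{lc2} give $\|I_hg\|\geq1-Ch$ and $Q(I_hg)\leq(1+Ch)\sigma_k(h)$. Thus $\mu_k\leq\sigma_k(h)+Ch$.

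Finally let $\rho=1_{]0,1[}$, so that $\gamma=1/6$ and $\sigma_1(h)\to\pi^2$. Extend functions on $]0,1[$ to even $2$-periodic functions. Then
\[
\frac1{2\gamma h^2}\E\int_0^1(\delta g)^2dx=Q_h(g)+Q_h'(g),
\]
where $Q_h'\leq Q_h$ is the part of $Q_h$ coming from the pairs with $x+y<h$ or $x+y>2-h$. The form on the left is diagonalised in $L^2(0,1)$ by the functions $f=\cos n\pi x$, with eigenvalues $n^2\pi^2+O(h^2)$. Also $Q_h'(f)=O(h^3)$, since $f'(0)=f'(1)=0$. If $L_hg=\sigma_1(h)g$ and $M_h(g)=1$, we deduce
\begin{equation}\label{bord}
(\sigma_1(h)-n^2\pi^2)M_h(f,g)=n^2\pi^2\int_0^1fg\,(1-K\rho)dx+O(h^{3/2}).
\end{equation}
By \eqref{smooth}, $S_hg$ is bounded in $H^1(0,1)$ and $\|g-S_hg\|=O(h)$. Any sequence $h\to0$ has a subsequence along which $S_hg$ converges uniformly to some $g_0$, with $\|g_0\|=1$. By \eqref{bord} with $n\neq1$, $g_0=\pm\sqrt2\cos\pi x$. On $[0,1]$, the function $1-K\rho\geq0$ is supported within distance $h$ of the endpoints and has integral $h/2$. Taking $f=g_0$ in \eqref{bord} gives $\sigma_1(h)-\pi^2=\pi^2h+o(h)$, which is \eqref{interval}.\qed

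\subsection{The uniform estimate and the Weyl law}

We prove Theorem \ref{th3}. By Lemma \ref{lemvil}, $q_h$ with domain $L^2(d\nu_h)$ is a densely defined closed form on $L^2(\rho^2dx)$, bounded below by a positive constant. Let $P_h$ be the associated operator. For $\|F\|=1$, put $f=(1+L)^{-1}F$ and $g=P_h^{-1}F$, so that $\cN(f)\leq C$. For every $v\in L^2(d\nu_h)$,
\[
q_h(g-f_h,v)=M((1+L)(f-f_h),v)+\big[M((1+L)f_h,v)-q_h(f_h,v)\big].
\]
The function $(1+L)(f-f_h)$ has bounded norm and is supported in $\{hb\geq1\}$, so the first term is $O(h\|b_hv\|)$. By Lemma \ref{lemvil} and \eqref{c1}, both terms are $O(hq_h(v)^{1/2})$. Hence $q_h(g-f_h)=O(h^2)$. Expanding the squares and using \eqref{c2} and \eqref{cut},
\[
M(F,g-f)=q(f_h)-q_h(f_h)+q_h(g-f_h)-q(f-f_h)=O(h^2).
\]
So $\|P_h^{-1}-(1+L)^{-1}\|\leq Ch^2$. The max-min values of $P_h^{-1}$ are those of the quotient $M/q_h$ on $L^2(d\nu_h)$. By \eqref{c0} and Lemma \ref{lemvil}, this quotient differs by at most $Ch^2$ from $M_h/q_h$. We conclude that
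\begin{equation}\label{res}
\sup_{k\in\N}\Big|\frac1{1+\sigma_k(h)}-\frac1{1+\mu_k}\Big|\leq C_0h^2 .
\end{equation}
If $C_0h^2(1+\mu_k)\leq1/2$, this gives $1+\sigma_k(h)\leq2(1+\mu_k)$. Otherwise $\sigma_k(h)\leq2/(\gamma h^2)\leq C(1+\mu_k)$. In both cases $|\sigma_k(h)-\mu_k|\leq Ch^2(1+\mu_k)^2$, which is \eqref{unif}. Letting $k\to\infty$ gives the statement on the essential spectrum.

In the Gaussian case $L=\Delta+4\alpha x\cdot\nabla$, and for $\tau\geq1$ it has
\[
N_L(\tau)=\binom{\lfloor\tau/4\alpha\rfloor+d}d=\frac1{d!}\Big(\frac\tau{4\alpha}\Big)^d(1+O(\tau^{-1}))
\]
eigenvalues in $[0,\tau]$. With $\tau=\la/(\gamma h^2)$ and $\delta_0$ small, \eqref{res} gives $N_L((1-C\la)\tau)\leq N(\la,h)\leq N_L((1+C\la)\tau)$. This proves \eqref{weyl}.\qed

\section{Convergence to stationarity}

Let $\Pi_{0,h}f=\int fd\nu_h$. The preceding results identify the rate of convergence of the walk, because its spectrum stays away from $-1$ for every density.

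\begin{prop}
Assume \eqref{C}. For $h$ small, $n\geq1$ and $x\in\Omega$, the norm of $T_h^n-\Pi_{0,h}$ on $L^2(d\nu_h)$ equals $\la_1(h)^n=e^{-nh^2(\gamma\mu_1+o(1))}$, and
\[
\|T_h^n(x,dy)-d\nu_h\|_{TV}\leq\frac{Ch^{d/2}}{m_h(x)}\la_1(h)^n .
\]
\end{prop}

\begin{proof}
Keeping only the pairs that lie in the same cube, and using \eqref{cubes},
\[
M_h((1+T_h)f,f)=\frac12\int(f(x)+f(y))^2d\varpi\geq\frac c{h^d}\sum_\Gamma\Big(\int_\Gamma|f|\rho\Big)^2\geq c'|M_h(T_hf,f)| .
\]
So $T_h\geq-1/(1+c')$, and the first claim follows from the spectral theorem. The density of $T_h(x,dy)$ with respect to $\nu_h$ has squared $L^2(d\nu_h)$ norm $Z_hm_h(x)^{-2}\int_{B_h(x)}\rho/m_h$. Since $Z_h\leq Ch^d$ and $\int_\Gamma\rho/m_h\leq1$ for each cube, this is at most $Ch^dm_h(x)^{-2}$. The second claim follows by Cauchy--Schwarz.
\end{proof}

In particular, every log-concave density has $\mu_1>0$, since $\Sigma>0$ and $\Omega$ is connected, and the relaxation time of its walk is asymptotic to $2(d+2)/(\mu_1h^2)$.

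\end{document}
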